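# Pomset Logic is BV with Division

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pomset logic and BV extend multiplicative linear logic with mix by a self-dual non-commutative connective. Nguyễn and Straßburger showed that BV is strictly weaker, and asked for well-behaved deductive proofs for pomset logic. We show that one rule accounts for the whole difference. A balanced formula is a theorem of pomset logic if and only if it follows from the rules of symmetric BV and the rule that infers A from A ⅋ A. In particular, the known separating formula Q is unprovable in BV although Q ⅋ Q is provable.

We also obtain a sequent calculus for pomset logic. It has finitely many rules, each checkable in polynomial time, a sequentialization theorem, and a direct cut elimination procedure. Finally, BV with division is polynomially equivalent to Frege systems as a way of proving that a proof net is correct.

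## 1. Introduction

This paper answers two questions. The first is as old as pomset logic: what are its rules of inference? The second dates from 2022: what exactly is missing from BV?

Retoré [Ret97a] extracted pomset logic from coherence spaces. It adds to multiplicative linear logic with mix a connective ◁, called *seq*, which is associative, non-commutative and self-dual. Its proofs are proof nets, and repeated attempts to find a complete sequent calculus for them failed [Ret21]. Guglielmi [Gug07] designed the deep inference system BV for the same connectives. For two decades the two logics were expected to coincide.

Nguyễn and Straßburger [NS23] refuted this with a formula Q that has a proof net but no proof in BV. They also showed that correctness of proof nets is coNP-complete, and that Retoré's sequent calculus with cut proves only the theorems of BV. This left Slavnov's calculus [Sla19] as the only complete one. Its sequents carry tables of paths in the underlying net, which can be exponentially large, and no direct cut elimination is known for it. The first open problem of [NS23, §6.2] asks for something better.

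We show that the missing principle is *halving*:

> from a proof of A ⅋ A, conclude A.

An equivalent principle in the sequent calculus is a tensor rule whose premises share their context:

> to prove A ⊗ B in a context, prove both A ◁ B and B ◁ A in that context.

The complexity obstacle of [NS23, §5.3] concerns rules that split their context, so it does not apply.

Our completeness theorems are stated for balanced formulas, in which the names of the variables record the axiom links. This loses nothing, because every theorem of pomset logic arises from a balanced theorem by one renaming step.

The contributions are the following.

- In Section 3 we replace the tensor rule of Retoré's calculus by the rule above, and prove sequentialization and cut elimination. As an application we settle the conjecture on classical tautologies that closes [NS23].
- In Section 4 we prove the main theorem: on balanced formulas, pomset logic is BV with halving, and it is also the logic of the totally ordered models of BV. This yields a finite deep inference system for pomset logic.
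- In Section 5 we show that BV with division, the n-ary form of halving, is polynomially equivalent to Frege systems.

## 2. Preliminaries on Pomset Logic and BV

### 2.1. Formulas and Sequents

*Formulas* are built from atoms a, ā and the unit I by the connectives ⊗, ⅋ and ◁. The symbol ⊙ ranges over these three. Negation is the involution given by

a^⊥ = ā,  I^⊥ = I,  (A ⊗ B)^⊥ = A^⊥ ⅋ B^⊥,  (A ◁ B)^⊥ = A^⊥ ◁ B^⊥.

The congruence ≡ makes all three connectives associative with unit I, and makes ⊗ and ⅋ commutative. Two atom occurrences are *⊙-related* if their lowest common connective is ⊙. These relations, with the direction recorded for ◁, determine a formula up to ≡ [Gug07].

*Sequents* are generated by Γ ::= ∅ | A | [Γ, Δ] | ⟨Γ; Δ⟩. We identify a sequent with the series-parallel order it defines on its formula occurrences, where [ , ] is parallel and ⟨ ; ⟩ is series composition. We write Γ′ ≼ Γ if the two have the same occurrences and the order of Γ′ is contained in that of Γ. A sequent is read as a formula by turning ∅, [ , ] and ⟨ ; ⟩ into I, ⅋ and ◁. It is *atomic* if all its formulas are atoms. We write S{ } for formula contexts and Γ{ } for sequent contexts.

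A formula or sequent is *balanced* if each of its variables occurs once positively and once negatively. The two occurrences form a *link*. A *renaming* substitutes variables for variables, not necessarily injectively.

### 2.2. Proof Nets

**Definition 2.1.** A *cycle* is a formula L₁ ⅋ … ⅋ Lₙ, n ≥ 1, where each Lᵢ is pᵢ^⊥ ⊗ pᵢ₊₁ or pᵢ^⊥ ◁ pᵢ₊₁. Here p₁, …, pₙ are atoms on distinct variables, and indices are taken modulo n. A balanced formula *contains a cycle* if replacing some of its variables by I makes it equivalent under ≡ to a cycle. A *net* is a balanced formula or sequent that contains no cycle. The *theorems of pomset logic* are the renamings of nets.

This is Retoré's criterion, the absence of chordless alternating elementary cycles, in the form given in [NS23, §3.1].

### 2.3. System BV

We write X → Y for a rule with premise X and conclusion Y. The following rules may be applied inside any context.

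| Rule | Scheme |
|---|---|
| ≡ | A → B, if A ≡ B |
| ai↓ | I → a ⅋ ā |
| s | (A ⅋ C) ⊗ B → (A ⊗ B) ⅋ C |
| q↓ | (A ⅋ C) ◁ (B ⅋ D) → (A ◁ B) ⅋ (C ◁ D) |
| q↑ | (A ◁ B) ⊗ (C ◁ D) → (A ⊗ C) ◁ (B ⊗ D) |
| ai↑ | a ⊗ ā → I |

System BV consists of the first four rules, and its symmetric version SBV of all six. A proof is a derivation from I. Instances with units give A ⊗ B → A ◁ B → A ⅋ B. We use the following known results.

**Theorem 2.2.**

1. [Gug07] BV and SBV have the same theorems. The rules I → A ⅋ A^⊥ and A ⊗ A^⊥ → I have SBV derivations of polynomial size.
2. [BGR97] If Γ′ ≼ Γ, then Γ′ is derivable from Γ by ≡ and q↓.
3. [NS23, §3.1] Every theorem of BV is a renaming of a net that is provable in BV. Replacing variables by I preserves provability in BV.
4. [NS23, §3.2] The following formula is a net and is not provable in BV:

Q = ((a ◁ b) ⊗ (c ◁ d)) ⅋ ((e ◁ f) ⊗ (g ◁ h)) ⅋ (ā ◁ h̄) ⅋ (ē ◁ b̄) ⅋ (ḡ ◁ d̄) ⅋ (c̄ ◁ f̄).

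## 3. A Sequent Calculus for Pomset Logic

### 3.1. The Rules

**Definition 3.1.** The calculus P has the following rules, in which all sequents are balanced.

| Rule | Premises | Conclusion |
|---|---|---|
| empty | none | ∅ |
| axiom | none | [a, ā] |
| dimix | Γ and Δ | ⟨Γ; Δ⟩ |
| entropy | Γ | Γ′, where Γ′ ≼ Γ |
| I | Γ{∅} | Γ{I} |
| ⅋ | Γ{[A, B]} | Γ{A ⅋ B} |
| ◁ | Γ{⟨A; B⟩} | Γ{A ◁ B} |
| ⊗ | Γ{⟨A; B⟩} and Γ{⟨B; A⟩} | Γ{A ⊗ B} |

A proof of an arbitrary sequent is a proof of a balanced one followed by a renaming.

Apart from the treatment of the unit, only the last rule differs from Retoré's cut-free calculus [Ret21]. The calculus has the subformula property, and each inference can be checked in polynomial time.

Retoré's *multiplicative tensor rule* infers [Γ, Δ, A ⊗ B] from [Γ, A] and [Δ, B]. It is derivable in P, since dimix and entropy give both [Γ, Δ, ⟨A; B⟩] and [Γ, Δ, ⟨B; A⟩].

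### 3.2. Sequentialization

**Theorem 3.2.** A balanced sequent is provable in P if and only if it is a net.

We first put proofs into a normal form. A *switching* s of Γ chooses an order for the two arguments of each ⊗. Applying the four logical rules bottom-up according to s gives an atomic sequent Γₛ.

A *schedule* of a balanced atomic sequent Θ is a linear order on its variables with the following property: if an atom on a precedes an atom on b in Θ, then a is strictly before b.

**Lemma 3.3.** A proof of Γ can be transformed into a family of schedules, one for each Γₛ, and conversely.

*Proof.* The logical rules are invertible. For example, take a proof of Γ{A ⊗ B} and follow this occurrence upwards. Replace it everywhere by ⟨A; B⟩, and keep only the first premise of each rule that introduces it. Entropy inferences remain valid, since ≼ is preserved by substituting a sequent for an occurrence. The other inversions are the same. So we obtain a proof of each Γₛ.

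A proof of an atomic sequent yields a schedule: dimix concatenates schedules, and entropy preserves them.

Conversely, if a₁, …, aₙ is a schedule of Γₛ, then Γₛ ≼ ⟨[a₁, ā₁]; …; [aₙ, āₙ]⟩. So Γₛ follows from axioms by dimix and entropy, and the logical rules assemble these proofs into a proof of Γ. ∎

*Proof of Theorem 3.2.* Suppose Γ contains a cycle L₁ ⅋ … ⅋ Lₙ. Atoms in different Lᵢ are ⅋-related, so the tensors among the Lᵢ come from distinct occurrences of ⊗ in Γ. Some switching s therefore puts pᵢ^⊥ before pᵢ₊₁ for all i. Then Γₛ has no schedule.

Conversely, suppose some Γₛ has no schedule, and write < for its order. Draw an edge a → b whenever some atom on a precedes some atom on b. This digraph has a directed cycle. Take a shortest one, v₁ → … → vₙ → v₁, and choose atoms rᵢ, tᵢ on vᵢ with rᵢ < tᵢ₊₁.

If n = 1, these are two dual atoms that are ⊗-related or ◁-related in Γ, so Γ contains a cycle.

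Let n ≥ 2. By minimality, the only edges among the vᵢ are the edges vᵢ → vᵢ₊₁. If tᵢ preceded an atom on vᵢ₊₁, transitivity would give an edge vᵢ₋₁ → vᵢ₊₁, which is impossible. Hence rᵢ = tᵢ^⊥. In the same way, no atom on vᵢ precedes rᵢ₊₁.

So the pairs tᵢ^⊥ < tᵢ₊₁ are the only comparabilities among these 2n atoms. Two atoms are incomparable in Γₛ exactly when they are ⅋-related in Γ. Replacing all other variables by I thus turns Γ into a cycle. ∎

### 3.3. Cut Elimination

As in proof nets, a cut is a tensor of two dual formulas. Call C and D *opposite* if D and C^⊥ agree when the names of variables are ignored. The rule is:

> **cut:** from Γ{C ⊗ D}, with C and D opposite, infer Γ{∅}σ.

Here the renaming σ identifies variables that occur at corresponding positions of C and D. This is the usual composition of axiom links. Each class of identified variables is either a closed loop inside the cut, or a path with two ends of opposite polarity outside it. So the conclusion is balanced. The familiar cut with two premises is the multiplicative tensor rule followed by this rule.

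**Theorem 3.4.** There is a procedure that transforms every proof in P with cut into a proof in P of the same sequent.

The procedure rearranges the normal forms of Lemma 3.3, and makes no use of the correctness criterion. It rests on two lemmas, in which Θ{ } and X, Y, Xᵢ, Yᵢ are atomic.

**Lemma 3.5 (Separation).** Let X and Y be nonempty, and let schedules of Θ{⟨X; Y⟩} and Θ{⟨Y; X⟩} be given. Then the variables can be partitioned into classes V₀, V_X, V_Y, V₁ such that:

1. the variables of X lie in V_X, and those of Y lie in V_Y;
2. in Θ{[X, Y]}, an atom precedes an atom of a different class only if the first class is V₀ or the second is V₁.

*Proof.* Divide the first schedule into an early and a late part, just after the last variable of X. Divide the second just after the last variable of Y.

Let V₀ be the variables that are early in both, and V₁ those that are late in both. Let V_X be those that are early only in the first, and V_Y those that are early only in the second. This gives (1).

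Both schedules respect the order of Θ{[X, Y]}. So in either schedule, a predecessor of an early atom is early. This gives (2). ∎

Order each class as in the first schedule. By (2), we obtain a schedule of Θ{[X, Y]} by listing V₀, then *any* interleaving of V_X and V_Y, and then V₁.

**Lemma 3.6 (Interleaving).** Schedules of Θ{⟨X₁; X₂; Y₁; Y₂⟩} and Θ{⟨Y₁; Y₂; X₁; X₂⟩} yield a schedule of Θ{Z} for each interleaving Z of X₁; X₂ with Y₁; Y₂.

*Proof.* Put X = ⟨X₁; X₂⟩ and Y = ⟨Y₁; Y₂⟩. If either is empty, there is nothing to prove. Otherwise apply Lemma 3.5. Split V_X into an initial segment containing the variables of X₁ and a final segment containing those of X₂. Split V_Y likewise. Place the four segments between V₀ and V₁ in the order prescribed by Z. ∎

*Proof of Theorem 3.4.* It suffices to eliminate a cut whose premise Γ{C ⊗ D} has a cut-free proof. We use induction on the number of connectives of C. The tensor rule is symmetric, so we may exchange C and D.

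In each case we use Lemma 3.3. We fix a switching of the context, which gives Θ{ }. We also fix switchings of the formulas A, B, A′, B′ below, and denote the resulting atomic sequents by the same letters.

*Case C = D = I.* The given schedules already serve for the conclusion.

*Case C = a and D = b̄.* Lemma 3.5 puts a in V_X and b in V_Y. Choose an interleaving in which a and b are adjacent, and merge them. No atom on a is comparable with an atom on b in Θ{∅}, so this is a schedule of Θ{∅}σ.

*Case C = A ◁ B and D = A′ ◁ B′.* We have schedules for ⟨A; B; A′; B′⟩ and ⟨A′; B′; A; B⟩ in the hole. Lemma 3.6 gives schedules for the four orders that put A and A′ before B and B′. These serve for the four switchings of [A ⊗ A′, B ⊗ B′].

*Case C = A ⊗ B and D = A′ ⅋ B′.* Put E = [A′, B′]. We have schedules for ⟨A; B; E⟩, ⟨E; A; B⟩, ⟨B; A; E⟩ and ⟨E; B; A⟩. By Lemma 3.6, the first two give one for ⟨A; E; B⟩, and the last two give one for ⟨B; E; A⟩. Again all four switchings of [A ⊗ A′, B ⊗ B′] are covered:

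- [⟨A; A′⟩, ⟨B; B′⟩] ≼ ⟨A; B; E⟩,
- [⟨A′; A⟩, ⟨B′; B⟩] ≼ ⟨E; A; B⟩,
- [⟨A; A′⟩, ⟨B′; B⟩] ≼ ⟨A; E; B⟩,
- [⟨A′; A⟩, ⟨B; B′⟩] ≼ ⟨B; E; A⟩.

In the last two cases we thus have a cut-free proof of Γ{[A ⊗ A′, B ⊗ B′]}. We eliminate the two smaller cuts in turn by the induction hypothesis. Renaming preserves oppositeness, and the two renamings compose to σ. ∎

### 3.4. Directing Axiom Links

To *direct* a link is to replace its two atoms by fresh variables l and r, in either order, and to add l^⊥ ◁ r^⊥ to the formula with a ⅋. It is conjectured in [NS23, §6.2] that the links of any balanced classical tautology can be directed so as to give a net. Here ∧ is read as ⊗ and ∨ as ⅋.

**Proposition 3.7.** The links of a balanced ◁-free formula can be directed to give a net if and only if no two dual atoms are ⊗-related.

*Proof.* Two ⊗-related dual atoms give the cycle (l^⊥ ◁ r^⊥) ⅋ (r ⊗ l) in either direction.

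If there are none, give the name l to the left atom of each link. For any switching, write the arguments of each ⊗ in the chosen order and leave each ⅋ as it is. Every l is still to the left of its r. So reading the variables from left to right gives a schedule, and Theorem 3.2 applies. ∎

The conjecture therefore fails as stated, for a ∨ ā ∨ (b ∧ b̄), but only because of idle links. Consider a subformula B(b) ∧ C(b̄). By monotonicity, B(0) ∧ C(0) always equals B(1) ∧ C(0) or B(0) ∧ C(1). So replacing both atoms by *false* preserves being a tautology. The conjecture holds for every balanced tautology in which no link can be dropped in this way.

## 4. Comparing BV and Pomset Logic

### 4.1. Division and Ordered Models

**Definition 4.1.** A proof in *BVD* is a sequence of formulas. Each is I, or follows from earlier ones by a rule of SBV or by one of these rules:

- *adjunction:* from A and B infer A ⊗ B;
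- *division:* from A ⅋ … ⅋ A, with n ≥ 2 copies, infer A.

These two rules apply to whole lines only. *Halving* is division with n = 2.

Adjunction alone adds no theorems to SBV. It serves to combine the results of divisions.

**Definition 4.2.** A *BV-algebra* is a partially ordered set with an element I, monotone operations ⊗, ⅋, ◁ and an order-reversing involution x ↦ x̄. It satisfies the equations of ≡ and of negation, and premise ≤ conclusion for each rule of SBV. A formula *holds* under a valuation if its value is at least I. It is *valid* if it holds under all valuations. A *BV-chain* is a totally ordered BV-algebra.

The rules s, ai↓ and ai↑ give *residuation*: x ⊗ y ≤ z if and only if x ≤ ȳ ⅋ z.

**Example 4.3.** Let **3** be the chain − < 0 < +. The unit is 0, negation exchanges the signs, and x ⊙ x = x. On opposite signs, ⊗ gives −, ⅋ gives +, and ◁ gives its first argument.

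For ⊗ and ⅋ this is the three-element Sugihara algebra, which satisfies s and ai↓. For q↓, consider (x ⅋ z) ◁ (y ⅋ w) ≤ (x ◁ y) ⅋ (z ◁ w). If x or z is +, the right side is +. If both are 0, the two sides agree. Otherwise the left side is −. The up rules follow by duality, so **3** is a BV-chain.

Exchanging the arguments of ◁ gives a second BV-chain, **3**ᵒᵖ.

### 4.2. Pomset Logic is BV with Halving

**Theorem 4.4.** For a balanced formula A, the following are equivalent.

1. A is a theorem of pomset logic, that is, a net.
2. A is provable in P.
3. A has a BVD proof without ai↑, in which every division is a halving with a balanced conclusion.
4. A is provable in BVD.
5. A is valid in every BV-chain.
6. A is valid in **3**.

The key step is that the tensor rule of P is derivable in SBV up to a factor of two.

**Lemma 4.5 (Doubling).** For all B, C and S{ }, the rules ≡, s, q↓ and q↑ derive

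S{B ◁ C} ⊗ S{C ◁ B} → S{B ⊗ C} ⅋ S{B ⊗ C}.

*Proof.* We use induction on the context. For the empty context,

(B ◁ C) ⊗ (C ◁ B) → (B ⊗ C) ◁ (C ⊗ B) → (B ⊗ C) ⅋ (B ⊗ C).

Now suppose X ⊗ Y → T ⅋ T is derivable, and let K be any formula. Then:

- (K ⅋ X) ⊗ (K ⅋ Y) → K ⅋ K ⅋ (X ⊗ Y) → (K ⅋ T) ⅋ (K ⅋ T), using two switches;
- (K ⊗ X) ⊗ (K ⊗ Y) → K ⊗ K ⊗ (T ⅋ T) → (K ⊗ T) ⅋ (K ⊗ T), using two switches;
- (K ◁ X) ⊗ (K ◁ Y) → (K ⊗ K) ◁ (X ⊗ Y) → (K ⅋ K) ◁ (T ⅋ T) → (K ◁ T) ⅋ (K ◁ T), using q↑ first and q↓ last.

The case of K on the right of ◁ is symmetric. ∎

*Proof of Theorem 4.4.* Items (1) and (2) are equivalent by Theorem 3.2.

(2) ⇒ (3). We use induction on the number of tensors. If there are none, let a₁, …, aₙ be a schedule. We derive (a₁ ⅋ ā₁) ◁ … ◁ (aₙ ⅋ āₙ) by ai↓, and then A by Theorem 2.2(2).

Otherwise A = S{B ⊗ C}. By Lemma 3.3, both S{B ◁ C} and S{C ◁ B} are provable in P. Apply the induction hypothesis to both, then adjunction, then Lemma 4.5, and halve.

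(3) ⇒ (4) and (5) ⇒ (6) are immediate.

(4) ⇒ (5). The rules of SBV and adjunction are sound in all BV-algebras. In a chain, if x ≥ I fails, then x < I and hence x ⅋ … ⅋ x ≤ x < I. So division is sound too.

(6) ⇒ (1). Suppose A contains a cycle. Give each pᵢ the value + and all other variables the value 0. Every Lᵢ has the value −, and so does A. ∎

Balancedness cannot be dropped. For example, (ā ⊗ ā) ⅋ (a ⊗ a) is provable in BVD, by fact (∗) of Section 5.1 and duality, but both of its axiom linkings give cycles. For arbitrary formulas the theorem takes the following form.

**Corollary 4.6.** Pomset logic is the least set of formulas that contains I and is closed under the rules of SBV, adjunction, renaming, and halving with a balanced conclusion.

*Proof.* Every such set contains pomset logic, by item (3). We check that pomset logic has these closure properties.

Renaming is clear, and adjunction is the multiplicative tensor rule. If X → Y is an SBV step, then X^⊥ ⅋ Y is a theorem of BV, hence of pomset logic. By Theorem 3.4 we may cut it against X.

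Finally, if A ⅋ A is a renaming of a net, then it is valid in **3**, and so is A. If A is balanced, it is therefore a net. ∎

We also obtain an ordinary deep inference system, with no branching and no side conditions on its rules.

**Corollary 4.7.** Add to BV the rule q↑ and the contraction rule A ⅋ A → A. The balanced theorems of this system are exactly the nets.

*Proof.* The system is sound for **3**. For completeness, follow the proof of (2) ⇒ (3). Replace halving by contraction, and replace adjunction by running the two derivations on the two sides of I ⊗ I. ∎

### 4.3. The Counterexample Revisited

**Proposition 4.8.** The formula Q ⅋ Q is provable in BV.

*Proof.* Let Q₁ be Q with its second tensor replaced by e ◁ f ◁ g ◁ h. Let Q₂ be Q with that tensor replaced by g ◁ h ◁ e ◁ f. Put

Γ = [ā, b̄] and Δ = [⟨c̄; f̄⟩, ⟨f; g⟩, ⟨ḡ; d̄⟩].

The sequent [Γ, a ◁ b] has the schedule a, b. The sequent [Δ, c ◁ d] has the schedule c, f, g, d. The multiplicative tensor rule and dimix give

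⟨[e, ē]; [Γ, Δ, (a ◁ b) ⊗ (c ◁ d)]; [h, h̄]⟩.

From this, Q₁ follows by entropy and the rules for ⅋ and ◁. All these steps belong to Retoré's calculus, which is sound for BV [NS23, §5.1].

The permutation a ↔ c, b ↔ d, e ↔ g, f ↔ h turns Q₁ into Q₂, up to ≡. By Lemma 4.5, SBV proves Q ⅋ Q. By Theorem 2.2(1), so does BV. ∎

One may ask whether a single division, at the end of a BV proof, always suffices. It does not.

**Proposition 4.9.** Let R be the tensor of 17 copies of Q on disjoint variables. Then R is a net, but no formula R ⅋ … ⅋ R is provable in BV.

*Proof.* The multiplicative tensor rule shows that R is a net. Suppose R ⅋ … ⅋ R is provable in BV. By Theorem 2.2(3), it is a renaming of a BV-provable net.

Form a multigraph G whose vertices are the copies of R. For each link between the i-th factors of two distinct copies, put an edge of colour i. Since Q has 16 atoms, each vertex meets at most 16 edges of each colour. It also meets at least one edge of each colour, since otherwise erasing all other variables would give a BV proof of Q.

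Call a cycle of G *proper* if consecutive edges have different colours, allowing length two. Atoms in different factors of one copy are ⊗-related, and atoms in different copies are ⅋-related. So a proper cycle would give a cycle in the net, and G has none. In particular, parallel edges have the same colour.

Yeo's theorem [Yeo97] states that a nonempty edge-coloured graph without proper cycles has a vertex z with this property: each component left by deleting z is joined to z in at most one colour.

We claim that at least 17 edges leave every nonempty set W of vertices, and use induction on |W|. Take z in the subgraph induced by W, and let W₁, …, W_k be the components left by deleting it. Each Wⱼ sends at most 16 edges to z, so by induction it sends at least one edge out of W. At most k colours occur on edges from z into W, so z sends at least 17 − k edges out of W. This proves the claim.

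The claim is absurd when W is the set of all vertices. ∎

## 5. Complexity of Proofs

The proofs constructed so far have one branch for each switching. Some superpolynomial growth is unavoidable unless NP = coNP, by [NS23]. We now show that BVD is nevertheless as efficient as the standard proof systems of classical logic.

Fix a *Frege system*: a finite, sound and implicationally complete set of schematic rules for classical propositional logic over ∧, ∨, ¬, *true* and *false*. Its proofs are sequences of formulas. All such systems are polynomially equivalent [CR79].

We encode evaluation in **3** and **3**ᵒᵖ by Boolean formulas. The formula Z(A) says that the value of A is nonzero, and N(A) says that it is non-negative. The variables z_a and s_a describe the value of a. The variable o is true for **3** and false for **3**ᵒᵖ.

- Z(I) = *false*, Z(a) = Z(ā) = z_a, and Z(A ⊙ B) = Z(A) ∨ Z(B).
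- N(I) = *true*, N(a) = ¬z_a ∨ s_a, and N(ā) = ¬z_a ∨ ¬s_a.
- N(A ⊗ B) = N(A) ∧ N(B).
- N(A ⅋ B) = (N(A) ∧ Z(A)) ∨ (N(B) ∧ Z(B)) ∨ ¬(Z(A) ∨ Z(B)).
- N(A ◁ B) = (N(A) ∨ (¬o ∧ Z(B))) ∧ (N(B) ∨ (o ∧ Z(A))).

The size of N(A) is quadratic in that of A. By Theorem 4.4, a balanced A is a net exactly when N(A) is a tautology.

**Theorem 5.1.** For balanced A, BVD proofs of A and Frege proofs of N(A) can be translated into each other with a polynomial increase in size.

A superpolynomial lower bound for BVD proofs of nets would thus give one for Frege systems. The difficulty in the proof is that BVD has neither weakening nor contraction, so classical reasoning must first be recovered inside it.

### 5.1. BVD is the Logic of BV-Chains

We begin with a consequence of Lemma 4.5.

> (∗) In a BV-algebra where I ≤ x ⅋ x implies I ≤ x, the element x ⊗ y is the greatest lower bound of x ◁ y and y ◁ x.

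Indeed, x ⊗ y is a lower bound. If w is another, apply the lemma to the context w̄ ⅋ { }, halve, and use residuation.

By induction, the n-th powers of x for ⊗ and for ◁ then agree. By duality they also agree with the power for ⅋. We write xⁿ for their common value, with x⁰ = I.

**Theorem 5.2.** A formula F is derivable in BVD from a set of hypotheses if and only if F holds under every valuation in a BV-chain under which the hypotheses hold.

*Proof.* Soundness was shown in Theorem 4.4. For completeness, call a set of formulas a *theory* if it contains I and is closed under the rules of BVD. Suppose F is not derivable. By Zorn's lemma, take a theory T that is maximal among those containing the hypotheses but not F.

Put X ≤ Y if X^⊥ ⅋ Y ∈ T. By adjunction and the rules of SBV, this is a preorder for which the connectives are monotone. Its quotient is a BV-algebra in which exactly the members of T hold, and (∗) applies to it. We show that it is a chain.

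For a formula X, let

T_X = { Y : Xⁿ ≤ Yᵐ for some n ≥ 0 and m ≥ 1 }.

This set contains T and X, and is closed under the SBV rules and division. It is also closed under adjunction: if Xⁿ ≤ Yᵐ and Xᵖ ≤ Wᵏ, then X^(nk+pm) ≤ (Y ⊗ W)^(mk). So it is a theory.

Suppose that neither X nor X^⊥ is in T. By maximality, Xⁿ ≤ Fᵐ and (X^⊥)ᵖ ≤ Fᵏ for some exponents. Here n, p ≥ 1, since otherwise F ∈ T. Then

I ≤ X^(np) ⅋ (X^⊥)^(np) ≤ F^(mp+kn).

Division gives F ∈ T, a contradiction.

So T contains each formula or its negation. Applied to X^⊥ ⅋ Y, this gives X ≤ Y or I ≤ X ⊗ Y^⊥. In the second case I ≤ X ⅋ Y^⊥, that is, Y ≤ X. ∎

### 5.2. Signs in a BV-Chain

In this subsection we write xy for x ⊗ y and x + y for x ⅋ y. Let M be a BV-chain, and let u ∈ M satisfy I ≤ u = uu. Define

M_u = { x : x + x̄ ≤ u },  x⁺ = x + u,

ζ(x) = x + x̄ + ū,  ν(x) = x x̄⁺,  ω = u ◁ ū,

where x̄⁺ means (x̄)⁺.

**Lemma 5.3.**

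1. M_u is a subalgebra. The set {u, ū} is closed under the connectives and negation. It contains ω, and contains ζ(x) and ν(x) for all x ∈ M_u.
2. For x, y ∈ M_u we have x⁺x̄⁺ = u and (x ⊙ y)⁺ = x⁺y⁺.
3. Suppose u > I. Then {u, ū} is the two-element Boolean algebra under ⊗, ⅋ and negation, with u as *true*. There is a map sg preserving all operations, from M_u to **3** if ω = u and to **3**ᵒᵖ otherwise. It satisfies ζ(x) = u iff sg(x) ≠ 0, and ν(x) = u iff sg(x) ≥ 0.

*Proof.* By (∗) and its dual, xy and x + y are the minimum and the maximum of x ◁ y and y ◁ x. In particular, xx = x ◁ x = x + x.

Let U = { y : uy = y }. By residuation, y ∈ U iff u ≤ y + ȳ. So U is closed under negation. If x ∈ U, then xy and x + y lie in U for every y, and hence so do x ◁ y and y ◁ x.

We have u, ū ∈ U. Hence uū = ū and u + ū = u. If y ∈ U and y ≥ I, then y = uy ≥ u. Dually, if y ∈ U and y ≤ I, then y ≤ ū. So u and ū are the only elements of U between ū and u.

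*Item (1), except for ν.* We have

(x ⊙ y) + (x ⊙ y)^⊥ ≤ (x + x̄) + (y + ȳ),  (†)

and u + u = u. So M_u is a subalgebra. The claims about {u, ū} and ω follow from the equations above. For x ∈ M_u, the element ζ(x) lies in U and between ū and u.

*Item (2).* One of u ◁ ū and ū ◁ u equals u, so u ◁ ū ◁ u = u. For x ∈ M_u we have x ◁ x̄ ≥ xx̄ ≥ ū. Therefore

x⁺ ◁ x̄⁺ ≥ u ◁ x ◁ x̄ ◁ u ≥ u ◁ ū ◁ u = u.

The same holds with x and x̄ exchanged, so x⁺x̄⁺ ≥ u. Also x⁺x̄⁺ ≤ x + x̄ + u + u ≤ u. Thus x⁺ is invertible in the ordered commutative monoid (U, ⊗, u), with inverse x̄⁺.

By switch and monotonicity,

x⁺y⁺ ≤ (xy)⁺ ≤ (x ⊙ y)⁺ ≤ (x + y)⁺.

Apply the first inequality to x̄ and ȳ, and take inverses. This gives (x + y)⁺ ≤ x⁺y⁺, which proves (2).

It also completes (1), because ν(x) ∈ U and ū ≤ xx̄ ≤ ν(x) ≤ x⁺x̄⁺ = u.

*Item (3).* Now ū < I < u, and I ∉ U. By residuation, ζ(x) = u iff x ∈ U.

If x, y ∈ M_u are both outside U, then so is x ⊙ y. To see this, let w < u be the larger of x + x̄ and y + ȳ. Every element of the form x + x̄ is idempotent, by switch and ai↑. So the right side of (†) is at most w + w = w.

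By (2), ν(x)ν(x̄) = xx̄u, which is the negation of ζ(x). So ν(x) = ν(x̄) = u when x ∉ U, and at least one of them is ū when x ∈ U. They are never both ū. Indeed, ν(x) ≤ I gives x̄⁺ ≤ x̄, so x̄⁺ = x̄ and ν(x̄) = u.

Define sg(x) = 0 for x ∉ U. For x ∈ U, call x *positive* if ν(x) = u and *negative* otherwise, and define sg(x) accordingly. Then sg preserves I and negation. By (2), ν(xy) = ν(x)ν(y). So sg preserves ⊗, and hence ⅋.

Since x ◁ y is xy or x + y, the map sg also preserves ◁, except possibly on arguments of opposite signs. For such arguments, one of x ◁ y and y ◁ x is positive and the other negative. It remains to see that the choice is uniform.

For x ∈ U we have x = ν(x)x⁺. So x = x⁺ if x is positive, and x < x⁺ if x is negative. Let x, x′ be positive and y, y′ negative, and suppose that x ◁ y and y′ ◁ x′ are both positive. By q↑,

(x ◁ y)(y′ ◁ x′) ≤ (xy′) ◁ (yx′).

The left side is positive and the right side is negative. By (2), they have the same image under ( )⁺. So the left side is strictly greater than the right, a contradiction.

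Hence x ◁ y has the same sign for all positive x and negative y. The pair u, ū shows that this is the sign of ω. ∎

### 5.3. The Two Simulations

*Proof of Theorem 5.1.*

**From Frege to BVD.** By deriving X ≤ Y we mean deriving X^⊥ ⅋ Y. An equation stands for two inequalities.

Consider any fixed implication from finitely many inequalities to another that is true in all BV-chains. By Theorem 5.2, it has a fixed BVD derivation. Substituting formulas for its variables gives a derivation of polynomial size, by Theorem 2.2(1).

Let "x is Boolean" abbreviate ū ≤ x ≤ u and u ⊗ x ≤ x. In a chain this means x ∈ {u, ū}. Besides transitivity and monotonicity, we use the following finite list of implications. Items (b)–(d) have the hypothesis I ≤ u = u ⊗ u, and the arguments of ζ, ν and ( )⁺ are assumed to lie in M_u.

(a) The element x ⅋ x̄ is idempotent and at least I. It is at most (x ⊙ y) ⅋ (x ⊙ y)^⊥, and also at most (y ⊙ x) ⅋ (y ⊙ x)^⊥.

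(b) The elements u, ω, ζ(x) and ν(x) are Boolean. Boolean elements are closed under ⊗, ⅋ and negation. Each rule of the Frege system is sound on Boolean elements.

(c) The maps ζ and ν obey the defining clauses of Z and N, with ζ(a), ν(a) and ω in place of z_a, s_a and o.

(d) I⁺ = u, x⁺ ⊗ x̄⁺ = u, and (x ⊙ y)⁺ = x⁺ ⊗ y⁺.

The inequalities in (a) follow from the closure properties of U, taken for the idempotent x ⅋ x̄. The other items follow from Lemma 5.3. When u = I, items (b) and (c) are trivial, because every Boolean element equals I.

Now let u be the formula A ⅋ A^⊥. By (a), we derive that all subformulas of A and of A^⊥ lie in M_u.

Translate a Boolean formula φ into a formula φ* as follows. Read ∧, ∨, ¬, *true* and *false* as ⊗, ⅋, negation, u and ū. Replace z_a, s_a and o by ζ(a), ν(a) and ω, and replace any other variable by u.

Using (b), we derive that φ* is Boolean for each subformula φ of the given Frege proof. We then simulate that proof line by line, and reach N(A)*.

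Using (c), we derive Z(B)* = ζ(B) and N(B)* = ν(B) for the subformulas B of A, from the smallest upwards. This gives ν(A), which is A ⊗ (A^⊥)⁺.

By (d), the formula (A^⊥)⁺ equals the tensor of the p⁺, over the atom occurrences p of A^⊥. Since A is balanced, these cancel in pairs, and we derive (A^⊥)⁺ = u.

We have thus derived A ⊗ (A ⅋ A^⊥). A switch and a cut give A. There are polynomially many steps, each of polynomial size.

**From BVD to Frege.** We derive N(X) for each line X. First derive Z(B) ∨ N(B) for all subformulas B of the proof, by induction.

Given these, the statement that the value of X is at most that of Y is a fixed Boolean combination of Z(X), N(X), Z(Y) and N(Y). Transitivity of this relation, monotonicity of each connective, and soundness of each SBV rule scheme are all instances of finitely many fixed tautologies. For ai↓ and ai↑ these tautologies are written directly in z_a and s_a.

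An inference inside a context takes one monotonicity step for each level of the context. A ≡ step splits into polynomially many single equations. Adjunction is introduction of ∧. Division by n takes n − 1 uses of the fact that x ⅋ x = x in **3** and **3**ᵒᵖ. The resulting Frege proof has polynomial size. ∎

## 6. Conclusion

The old conjecture that BV and pomset logic coincide is true up to division. Pomset logic is the least extension of BV in which balanced theorems can be halved, in the sense of Corollary 4.6. It follows that no totally ordered model of BV can separate the two logics.

### 6.1. Related topics

**Sequent calculi.** The structural rules of P are Retoré's [Ret21]. Slavnov [Sla19] keeps proofs short and makes sequents large. Our calculus keeps sequents small and lets proofs branch.

**Semantics.** The equivalence of (1) and (6) in Theorem 4.4 is essentially Retoré's characterization of correctness by coherence spaces [Ret97a, Ret97b]. The three values are strict incoherence, equality and strict coherence.

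The closest antecedent of our tensor rule is in the work of Simmons and Kissinger [SK22, SK24]. In their causal categories, the tensor is the intersection of the two one-way signalling products. They also reformulate pomset correctness by means of directed switchings. The switchings of Section 3.2 are a variant of that idea.

**Ordered algebra.** The proof of Theorem 5.2 adapts the classical argument that extends isolated partial orders on abelian groups to total orders [Fuc63]. Related connections between multiples of formulas and totally ordered models, without seq, appear in [CGM20]. The use of the idempotents x ⅋ x̄ and their associated groups in Lemma 5.3 follows Jenei's analysis of involutive chains [Jen19]. For other uses of Yeo's theorem in linear logic, see [DLTV26].

### 6.2. Open problems

- The system of Corollary 4.7 has no cut, but it uses q↑. Can that rule be removed?
- Is it decidable whether some formula A ⅋ … ⅋ A is provable in BV, for a given net A? Propositions 4.8 and 4.9 show that both answers occur outside BV.
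- Fact (∗) suggests a categorical semantics in which A ⊗ B is a pullback of A ◁ B and B ◁ A over A ⅋ B. Do pomset proof nets form the free category of this kind, for a suitable notion of stability of these pullbacks?
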